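\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\ESP}{\operatorname{ESP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
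\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Restricted tangent bundles via the Atiyah algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann and Riedl showed that the splitting type of the tangent bundle along a general free rational curve is approximated by Harder-Narasimhan slopes, and that in dimension at most $5$ the approximation becomes exact after gluing a fixed number of curves.  We give a short proof of their theorem which has no case analysis and works in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Consider a free rational curve $f: \PP^{1} \to X$ on a smooth complex projective variety of dimension $n$, and put $C = f_{*}\PP^{1}$.  One can measure the positivity of $T_{X}$ along $C$ either by splitting $f^{*}T_{X}$ into line bundles or by taking the Harder-Narasimhan filtration of $T_{X}$ for the class of $C$.  The main theorem of Lehmann and Riedl in \cite{LR} compares the two answers when $f$ is general in moduli.  The purpose of this paper is to give a simpler proof of that theorem.

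We begin with their terminology.  Write $\Rat(X)$ for the union of the irreducible components of $\overline{M}_{0,0}(X)$ whose general point is a free map from $\PP^{1}$.  Given such a component $M$, let $M'$ be the normalization of the component of $\overline{M}_{0,1}(X)$ above it, and let $\psi: Y \to X$ be a resolution of the finite part of the Stein factorization of $M' \to X$.  A general curve $C$ in $M$ has a natural lift $C'$ to $Y$.  By the \emph{slope vector} of a torsion-free sheaf we mean the non-increasing list of the slopes of its Harder-Narasimhan quotients, each repeated according to its rank.

\begin{definition} \label{defi:panels}
Let $f$ be general in $M$ and write $f^{*}T_{X} \cong \bigoplus \OO(a_{i})$ with $a_{1} \geq \dots \geq a_{n}$.  Let $(b_{1},\ldots,b_{n})$ be the slope vector of $T_{Y}$ for the class of $C'$.  The \emph{slope panel} and the \emph{expected slope panel} of $C$ are
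\begin{equation*}
\SP(C) = \frac{n}{-K_{X} \cdot C}\,(a_{1},\ldots,a_{n}), \qquad \ESP(C) = \frac{n}{-K_{X} \cdot C}\,(b_{1},\ldots,b_{n}).
\end{equation*}
\end{definition}

Gluing $k$ general lifted curves at a general point of $Y$, smoothing, and pushing forward to $X$ produces a component $M^{(k)}$ of $\Rat(X)$ (see Lemmas \ref{lemm:gluing} and \ref{lemm:cover}).  The union of the $M^{(k)}$ over all $M$ is denoted by $\Rat^{(k)}(X)$.

\begin{theorem} \label{theo:main}
The following hold for every smooth projective uniruled variety $X$ of dimension $n$.
\begin{enumerate}
\item Let $\epsilon > 0$.  If $C$ is general in a component of $\Rat(X)$ and $-K_{X} \cdot C \geq n^{2}/2\epsilon$, then $|\SP(C) - \ESP(C)|_{\sup} < \epsilon$.
\item Let $k \geq (n+n^{2})^{2}$ be a multiple of $n!$.  If $C$ is general in a component of $\Rat^{(k)}(X)$, then $\SP(C) = \ESP(C)$.
\end{enumerate}
\end{theorem}

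This is \cite[Theorem 1.4]{LR}, except that part (2) is proved there for $n \leq 5$ and for some $k = k(n)$.  A divisibility condition cannot be avoided: for the family of lines in $\PP^{n}$ the conclusion of (2) forces $n$ to divide $k$.

\subsection{Restricting sheaves to rational curves}

As in \cite{LR}, part (1) follows from the Grauert-M\"ulich theorem of Patel, Riedl and Tseng \cite{PRT}, whose short proof we include.  The difficulty lies in part (2), which we deduce from the following restriction theorem.

\begin{theorem} \label{theo:restriction}
Let $X$ be a smooth projective variety of dimension $n$ and let $M$ be a component of $\Rat(X)$ such that $M' \to X$ has connected fibers.  Let $\cE$ be a torsion-free sheaf of rank $r$, with slope vector $(b_{1},\ldots,b_{r})$ for the curve class of $M$.  If $k \geq (n+r^{2})^{2}$ is a multiple of $r!$ and $f$ is general in $M^{(k)}$, then
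\begin{equation*}
f^{*}\cE \cong \OO(kb_{1}) \oplus \dots \oplus \OO(kb_{r}).
\end{equation*}
\end{theorem}

Lehmann and Riedl treat semistable sheaves of rank at most $5$ in \cite[Sections 4 and 5]{LR}.  They study torsion-free sheaves on nodal curves, use Quot schemes to bound the splitting type on a smoothing, and then go through the possible splitting types rank by rank, determining the relative position of the two filtrations at the node.  They observe that this method breaks down in rank $7$ and leave the general case open \cite[Remarks 1.10 and 5.6]{LR}.

We replace all of these steps by applying Grauert-M\"ulich to the Atiyah algebra of a stable bundle $\cE$.  The positive part of the Atiyah algebra is a foliation on the frame bundle, and a leaf reduces the structure group to a reductive group $G$.  For large $k$ the positive part is ample along a general curve of $M^{(k)}$, and this makes the $G$-bundle on that curve rigid.  A rigid $G$-bundle on $\PP^{1}$ comes from the center of $G$ as soon as a torsion invariant vanishes, and this invariant is killed by $r!$.

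Several ingredients have precedents.  The integrability of a positive Harder-Narasimhan piece is an argument going back to Miyaoka \cite{Miyaoka}; see also \cite{CP}.  Ran and Clemens \cite{RC} used Harder-Narasimhan filtrations of differential operators on a line bundle to study Fano varieties.  The group $G$ is analogous to the holonomy groups of Balaji and Koll\'ar \cite{BK}, and reductive structure groups were studied along rational curves by Hwang and Mok \cite{HM}.  Apart from basic facts about free curves, slopes and reductive groups, we use only the Frobenius theorem and Grothendieck's classification of bundles on $\PP^{1}$.  No result of \cite{LR} or \cite{PRT} is assumed.

\begin{remark}
The lower bound on $k$ in Theorem \ref{theo:restriction} involves $\dim X$, whereas the constant that \cite[Theorem 1.9]{LR} gives in rank at most $5$ does not.  This makes no difference for Theorem \ref{theo:main}, where $r = n$.
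\end{remark}

\section{Preliminaries}

The ground field is $\CC$.  Until Section \ref{sect:tangent}, $X$ is a smooth quasi-projective variety of dimension $n$.

\subsection{Free curves and slopes}

A non-constant map $f: \PP^{1} \to X$ is \emph{free} if $f^{*}T_{X}$ is globally generated.  Free maps form a smooth open subscheme of $\operatorname{Mor}(\PP^{1},X)$ with tangent spaces $H^{0}(f^{*}T_{X})$.  A \emph{family} will mean a connected component $H$ of this subscheme.  Families are preserved by $\operatorname{Aut}(\PP^{1})$, and for projective $X$ they correspond to the components of $\Rat(X)$.  We write $\ev: H \times \PP^{1} \to X$ for the evaluation map and $\ev_{0}: H \to X$ for evaluation at $0$.  Both are smooth, and a general member of $H$ avoids any given closed subset of codimension at least $2$ \cite[II.3.5 and II.3.7]{Kollar}.

Fix a family $H$.  The degree of a coherent sheaf $\cF$ is $\deg f^{*}\det \cF$ for $f \in H$.  A torsion sheaf has non-negative degree, and if its degree is $0$ then a general member of $H$ avoids its support.  Slopes, stability and Harder-Narasimhan filtrations are taken with respect to this degree; they agree with the usual notions for a movable class on a smooth compactification \cite{GKP}.  A semistable sheaf has a filtration whose quotients are stable of the same slope.  The kernel and image of a map between semistable sheaves of slope $\mu$ are zero or semistable of slope $\mu$.

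To \emph{shrink} $X$ is to replace it by an open subset that contains a member of $H$.  This replaces $H$ by a dense open subset and changes neither degrees nor the set of saturated subsheaves of a sheaf, so it does not affect stability.  By shrinking we may make any finite collection of torsion-free sheaves locally free.

\subsection{Principal bundles on rational curves}

Let $G \subset \GL_{r}$ be a connected reductive group.  Fix a maximal torus, let $\Lambda$ be its cocharacter lattice, and let $Q \subset \Lambda$ be the coroot lattice.  For $\lambda \in \Lambda$ let $\OO(\lambda)$ be the principal $G$-bundle on $\PP^{1}$ induced from $\OO(1)$ by $\lambda$.  The vector bundle associated to $\OO(\lambda)$ and a representation with weights $\chi_{i}$ is $\bigoplus \OO(\langle \chi_{i},\lambda \rangle)$.  The topological type of $\OO(\lambda)$ is the class of $\lambda$ in $\pi_{1}(G) = \Lambda/Q$.

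\begin{theorem}[\cite{Grothendieck}] \label{theo:grothendieck}
Every holomorphic principal $G$-bundle on $\PP^{1}$ is isomorphic to $\OO(\lambda)$ for some $\lambda \in \Lambda$.
\end{theorem}

The space $\Lambda_{\mathbb{Q}}$ is the direct sum of $Q_{\mathbb{Q}}$ and the subspace annihilated by all roots.  The \emph{central part} of $\lambda$ is its projection to the second summand.  The next lemma is a form of the standard fact that $Q$ contains no non-zero minuscule coweight.

\begin{lemma} \label{lemm:minuscule}
Let $\lambda \in \Lambda$ have central part $\zeta$ and let $k$ be a multiple of $r!$.  If $\nu \in k\lambda + Q$ satisfies $\langle \beta,\nu \rangle \geq -1$ for every root $\beta$, then $\nu = k\zeta$.
\end{lemma}

\begin{proof}
The element $\lambda - \zeta$ lies in the coweight lattice of the root system.  For an irreducible root system of rank $\ell$ the coroot lattice has index at most $\ell+1$ in the coweight lattice, and here $\ell + 1 \leq r$ because $[G,G] \subset \operatorname{SL}_{r}$.  Hence $k(\lambda - \zeta) \in Q$, and so $\nu - k\zeta \in Q$.

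Write $\nu - k\zeta = \beta_{1}^{\vee} + \dots + \beta_{m}^{\vee}$ as a sum of as few coroots as possible, and suppose that $m > 0$.  Then $\langle \beta_{1},\beta_{i}^{\vee} \rangle \geq 0$ for all $i$, since otherwise $\beta_{1}^{\vee} + \beta_{i}^{\vee}$ would be zero or a coroot.  Thus $\langle -\beta_{1},\nu \rangle \leq -2$, a contradiction.
\end{proof}

\section{Families of rational curves}

A family $H$ has \emph{connected fibers} if the general fiber of $\ev_{0}$ is irreducible, or equivalently if $\CC(X)$ is algebraically closed in $\CC(H)$.  For projective $X$ this is the same as asking that $M' \to X$ have connected fibers.  Indeed, the general fibers of the dominant map $H \to M'$, $f \mapsto (f,0)$, are orbits of the connected group $\operatorname{Aut}(\PP^{1},0)$, so $\CC(M')$ is algebraically closed in $\CC(H)$.

\subsection{Gluing free curves}

It is convenient to describe gluing in terms of multiple covers.  Let $H_{k}$ be the family containing the maps $z \mapsto f(z^{k})$ for $f \in H$.  Then $(H_{k})_{m} = H_{km}$, and passing from $H$ to $H_{k}$ multiplies all degrees by $k$.

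\begin{lemma} \label{lemm:gluing}
Suppose that $H$ has connected fibers.
\begin{enumerate}
\item Every $H_{k}$ has connected fibers.
\item If $X$ is projective, a stable map obtained by gluing $k$ members of $H$ at a general point $p$ lies in exactly one component of $\overline{M}_{0,0}(X)$, namely the one defined by $H_{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $H \to H_{k}$ commutes with $\ev_{0}$, so it induces a morphism between the generic fibers over $X$.  A rational function on $H_{k}$ that is algebraic over $\CC(X)$ is regular on the generic fiber, by normality.  Pulling back therefore embeds the algebraic closure of $\CC(X)$ in $\CC(H_{k})$ into $\CC(H)$, so this closure is $\CC(X)$.

(2) A genus $0$ stable map whose components are all free or contracted is unobstructed.  Thus a connected set of such maps meets only one component of $\overline{M}_{0,0}(X)$.  Since $\ev_{0}^{-1}(p)$ is connected, we can move the $k$ curves until they all equal the same $f \in H$.  The glued map is then $f \circ u$ for a degree $k$ stable map $u$ to $\PP^{1}$.  As $\overline{M}_{0,0}(\PP^{1},k)$ is connected, we can move $u$ to $z \mapsto z^{k}$.
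\end{proof}

\subsection{Grauert-M\"ulich}

The following estimate is due to \cite{PRT} for semistable sheaves and to \cite[Corollary 7.3]{LR} in general.  The proof is the classical one.

\begin{proposition} \label{prop:gm}
Suppose that $H$ has connected fibers.  Let $\cE$ be a torsion-free sheaf with slope vector $(b_{1},\ldots,b_{r})$, and for general $f \in H$ write $f^{*}\cE \cong \bigoplus \OO(a_{i})$ with $a_{1} \geq \dots \geq a_{r}$.  Then $|a_{i} - b_{i}| \leq (r-1)/2$ for every $i$.
\end{proposition}

\begin{proof}
We may assume that $\cE$ and its Harder-Narasimhan quotients are locally free.  First let $\cE$ be semistable.  Then each $b_{i}$ is the average of $a_{1},\ldots,a_{r}$, so it is enough to rule out a gap $a_{j} - a_{j+1} \geq 2$.

Given such a gap, let $H^{\circ} \subset H$ be the open set with the general splitting type.  The first $j$ summands form a subbundle $F \subset \ev^{*}\cE$ on $H^{\circ} \times \PP^{1}$.  Let $T$ be the relative tangent bundle of $H^{\circ} \times \PP^{1} \to X \times \PP^{1}$.  Since $\ev^{*}\cE$ is canonically trivial on the fibers of this map, differentiating $F$ along them gives a homomorphism
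\begin{equation*}
T \to \mathcal{H}om(F, \ev^{*}\cE/F).
\end{equation*}
On $\{f\} \times \PP^{1}$ the source is the kernel of $H^{0}(f^{*}T_{X}) \otimes \OO \to f^{*}T_{X}$.  It has no cohomology, so it is a sum of copies of $\OO(-1)$.  The summands of the target have degree at most $-2$, so the homomorphism is zero.  Hence the subspace $F_{(f,0)} \subset \cE|_{f(0)}$ is constant on a general fiber of $\ev_{0}$.  It therefore defines a rational section of the Grassmann bundle of $\cE$, that is, a saturated subsheaf $\cF \subset \cE$.  Reparametrizing a general $f$ shows that the subbundles $f^{*}\cF$ and $F|_{\{f\} \times \PP^{1}}$ agree at a general point of $\PP^{1}$, hence everywhere.  Thus $\cF$ destabilizes $\cE$, a contradiction.

In general, set $c = (r-1)/2$ and let $\cF_{j}/\cF_{j-1}$ be the Harder-Narasimhan quotient of slope $b_{i}$.  By the semistable case, $f^{*}\cF_{j}$ is a subbundle of rank at least $i$ whose summands have degree at least $b_{i} - c$.  So $a_{i} \geq b_{i} - c$.  Likewise $f^{*}(\cE/\cF_{j-1})$ is a quotient of rank at least $r-i+1$ whose summands have degree at most $b_{i} + c$.  So $a_{i} \leq b_{i} + c$.
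\end{proof}

This gives a quick proof of the case of the tensor product theorem (see \cite{GKP}) that we need.

\begin{corollary} \label{coro:tensor}
Suppose that $H$ has connected fibers.  Then $\mu^{\min}$ and $\mu^{\max}$ are additive on tensor products of vector bundles.  Tensor products and duals of semistable bundles are semistable.
\end{corollary}

\begin{proof}
Let $f_{k}$ be general in $H_{k}$.  By Lemma \ref{lemm:gluing}.(1) and Proposition \ref{prop:gm}, the splitting type of $f_{k}^{*}\cE$ divided by $k$ converges to the slope vector of $\cE$.  The assertions follow from the corresponding ones on $\PP^{1}$.
\end{proof}

\section{Stability for vector bundles of arbitrary rank}

In this section $H$ is a family with connected fibers.  We prove the following statement and deduce Theorem \ref{theo:restriction} from it.

\begin{theorem} \label{theo:stable}
Let $\cE$ be a stable vector bundle of rank $r$ and slope $\mu$.  If $k \geq (n+r^{2})^{2}$ is a multiple of $r!$ and $f \in H_{k}$ is general, then $f^{*}\cE \cong \OO(k\mu)^{\oplus r}$.
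\end{theorem}

\subsection{The Atiyah algebra}

Fix such a bundle $\cE$ and let $R \to X$ be its frame bundle.  The \emph{Atiyah algebra} $\cA$ is the sheaf on $X$ of $\GL_{r}$-invariant vector fields on $R$ \cite{Atiyah}.  It is a vector bundle of rank $n + r^{2}$ with a Lie bracket, and it sits in an exact sequence
\begin{equation} \label{eq:atiyah}
0 \to \End(\cE) \to \cA \to T_{X} \to 0.
\end{equation}

\begin{lemma} \label{lemm:injective}
For every $k$ and general $f \in H_{k}$, the map $H^{1}(f^{*}\End(\cE)) \to H^{1}(f^{*}\cA)$ is injective.
\end{lemma}

\begin{proof}
The splitting type of $\cE$ is constant near $f$.  By cohomology and base change, the identity of $f^{*}\cE$ extends to an isomorphism $\mathrm{pr}_{2}^{*}f^{*}\cE \cong \ev^{*}\cE$ on $W \times \PP^{1}$ for some neighborhood $W$ of $f$ in $H_{k}$.  This gives a $\GL_{r}$-equivariant map $W \times f^{*}R \to R$ lying over $\ev$.  Differentiating in the direction of $W$ at $f$ lifts every section of $f^{*}T_{X}$ to a section of $f^{*}\cA$.  Now use the long exact sequence of \eqref{eq:atiyah}.
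\end{proof}

Let $\cP \subset \cA$ be the largest term of the Harder-Narasimhan filtration with $\mu^{\min}(\cP) > 0$.  There is such a term because $\deg \cA = \deg T_{X} > 0$.  Put $\cK = \cP \cap \End(\cE)$ and let $\cD$ be the image of $\cP$ in $T_{X}$.

\begin{lemma} \label{lemm:positivepart}
After shrinking $X$, the following hold.
\begin{enumerate}
\item $\cP$ is closed under the Lie bracket.
\item $\cK$, $\cP$ and $\cD$ are subbundles, and every member of every $H_{k}$ is tangent to $\cD$.
\item For general $p \in X$, the fiber $\cE|_{p}$ is a semisimple module over the Lie algebra $\cK|_{p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shrink so that the torsion-free sheaves below are locally free, and use Corollary \ref{coro:tensor} throughout.

(1) The bracket induces an $\OO_{X}$-linear map $\cP \otimes \cP \to \cA/\cP$.  It vanishes, since the Harder-Narasimhan slopes of the source are all positive and those of the target are all at most $0$.

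(2) Consider the exact sequence
\begin{equation*}
0 \to \End(\cE)/\cK \to \cA/\cP \to T_{X}/\cD \to 0.
\end{equation*}
The middle term has degree at most $0$.  The left term has degree at least $0$, since $\End(\cE)$ is semistable of slope $0$.  The torsion subsheaf of $T_{X}/\cD$ has degree at least $0$, and so does the quotient by this subsheaf, because it is globally generated along a general member of $H$.  All of these degrees are therefore $0$.  In particular we can shrink away the torsion, after which the three terms are locally free.  For any $f \in H_{k}$ the bundle $f^{*}(T_{X}/\cD)$ is globally generated of degree $0$, hence trivial.  So the map to it from $T_{\PP^{1}} \cong \OO(2)$ vanishes.

(3) We have just seen that $\deg \cK = 0$, so $\cK$ is zero or semistable of slope $0$.  Let $\cB$ be the image of the multiplication map $\bigoplus_{i=0}^{r^{2}} \cK^{\otimes i} \to \End(\cE)$; generically it is the associative algebra generated by $\cK$.  Let $\cN$ be the kernel of the map $\cB \to \cB^{\vee}$ given by the form $\operatorname{tr}(xy)$.  Each of $\cB$ and $\cN$ is zero or semistable of slope $0$.  Thus the image of $\cN \otimes \cE \to \cE$ is zero or has slope $\mu$.

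At the generic point $\cN$ is an ideal of $\cB$ whose elements satisfy $\operatorname{tr}(x^{m}) = 0$ for all $m \geq 1$.  It is therefore a nilpotent ideal, so the image of $\cN \otimes \cE$ has rank less than $r$.  Since $\cE$ is stable, $\cN = 0$.  Hence for general $p$ the trace form is non-degenerate on the associative algebra generated by $\cK|_{p}$.  The Jacobson radical lies in the kernel of this form, so the algebra is semisimple.
\end{proof}

\subsection{Reducing the structure group}

Fix a point $p$ as in Lemma \ref{lemm:positivepart}.(3) and a frame $e \in R$ over $p$.  The frame identifies $\cK|_{p}$ with a Lie subalgebra $\fk \subset \mathfrak{gl}_{r}$.  Let $\Gamma^{\circ} \subset \GL_{r}$ be the connected Lie subgroup with Lie algebra $\fk$, let $G$ be its Zariski closure, and let $\fg$ be the Lie algebra of $G$.

\begin{lemma} \label{lemm:reduction}
\leavevmode
\begin{enumerate}
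\item $G$ is connected and reductive, it normalizes $\fk$, and $[\fg,\fg] \subset \fk$.
\item To each $f \in H_{k}$ with $f(0) = p$ one can attach a holomorphic reduction $R_{f} \subset f^{*}R$ to $G$ such that $f^{*}\cK \subset f^{*}\End(\cE)$ is associated to $\fk \subset \mathfrak{gl}_{r}$.  It varies continuously with $f$, and its formation commutes with pullback by $z \mapsto z^{m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The connected group $G$ has the same invariant subspaces in $\CC^{r}$ as $\fk$.  So it has a faithful semisimple representation and is reductive.  Since $\Gamma^{\circ}$ normalizes $\fk$, so does $G$, and thus $[\fg,\fk] \subset \fk$.  This says that $\Gamma^{\circ}$ acts trivially on $\fg/\fk$.  Hence so does $G$, which gives $[\fg,\fg] \subset \fk$.

(2) We follow the usual construction of a holonomy bundle.  By Lemma \ref{lemm:positivepart} and the Frobenius theorem, $\cP$ defines a $\GL_{r}$-invariant holomorphic foliation on $R$ which projects onto the foliation $\cD$ on $X$.  Let $L$ and $Z$ be the leaves through $e$ and $p$, viewed as immersed complex manifolds.  Every leaf lying over $Z$ maps submersively to $Z$.  Two such leaves whose images meet are translates under $\GL_{r}$, so they have the same image.  As $Z$ is connected, $L \to Z$ is surjective.  Its fibers are the orbits of the stabilizer $\Gamma \subset \GL_{r}$ of $L$, and their tangent spaces are given by $\cK$.  Thus $\Gamma$ is a Lie subgroup, not necessarily closed, with identity component $\Gamma^{\circ}$, and $L \to Z$ is a principal $\Gamma$-bundle with adjoint bundle $\cK|_{Z}$.  Over the universal cover $\widetilde{Z}$ of $Z$ its structure group reduces to $\Gamma^{\circ}$.  Extend this reduction to $G$.

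Fix a point $\widetilde{p} \in \widetilde{Z}$ over $p$.  By Lemma \ref{lemm:positivepart}.(2) every $f \in H_{k}$ with $f(0) = p$ has image in $Z$.  A smooth map to $X$ with image in a leaf is smooth as a map to that leaf \cite[Theorem 1.62]{Warner}.  So $f$ lifts uniquely to a map $\PP^{1} \to \widetilde{Z}$ taking $0$ to $\widetilde{p}$, and smooth paths of such maps lift as well.  Let $R_{f}$ be the pullback of the $G$-bundle by this lift.
\end{proof}

\subsection{Restriction results}

\begin{proof}[Proof of Theorem \ref{theo:stable}]
Choose $p$ very general, so that for every $k$ the fiber of $\ev_{0}: H_{k} \to X$ over $p$ is irreducible and contains general members of $H_{k}$.  Fix $f_{1} \in H$ with $f_{1}(0) = p$.  By Theorem \ref{theo:grothendieck} we have $R_{f_{1}} \cong \OO(\lambda)$ for a cocharacter $\lambda$ of $G$.  Let $\zeta$ be its central part.

Now let $k \geq (n+r^{2})^{2}$ be any multiple of $r!$, let $f \in H_{k}$ be general with $f(0) = p$, and write $R_{f} \cong \OO(\nu)$.  The fiber over $p$ contains a path from $f$ to $z \mapsto f_{1}(z^{k})$.  So $\OO(\nu)$ and $\OO(k\lambda)$ have the same topological type, that is, $\nu \in k\lambda + Q$.

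Let $m \leq n + r^{2}$ be the rank of $\cP$.  Degrees are integers, so $\mu^{\min}(\cP) \geq 1/m$.  By Proposition \ref{prop:gm} for $H_{k}$, every summand of $f^{*}\cP$ has degree at least $k/m - (m-1)/2 > 0$.  Hence $H^{1}(f^{*}\cP) = 0$, and so the composition
\begin{equation*}
H^{1}(f^{*}\cK) \to H^{1}(f^{*}\End(\cE)) \to H^{1}(f^{*}\cA)
\end{equation*}
is zero.  The first map is injective because $\fk$ is a direct summand of the $G$-module $\mathfrak{gl}_{r}$, and the second is injective by Lemma \ref{lemm:injective}.  Therefore $H^{1}(f^{*}\cK) = 0$.

Since $\fk$ contains $[\fg,\fg]$, the line bundle $\OO(\langle \beta,\nu \rangle)$ is a summand of $f^{*}\cK$ for every root $\beta$.  Thus $\langle \beta,\nu \rangle \geq -1$, and Lemma \ref{lemm:minuscule} gives $\nu = k\zeta$.  If $\chi_{1},\ldots,\chi_{r}$ are the weights of $\CC^{r}$, we conclude that
\begin{equation*}
f^{*}\cE \cong \bigoplus_{i=1}^{r} \OO(k \langle \chi_{i},\zeta \rangle).
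\end{equation*}
By Proposition \ref{prop:gm} we have $k\,|\langle \chi_{i},\zeta \rangle - \mu| \leq (r-1)/2$.  This holds for arbitrarily large $k$, while $\zeta$ does not depend on $k$.  So $\langle \chi_{i},\zeta \rangle = \mu$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:restriction}]
Let $H$ be the family corresponding to $M$.  By Lemma \ref{lemm:gluing}.(2), $H_{k}$ corresponds to $M^{(k)}$.  Refine the Harder-Narasimhan filtration of $\cE$ to one with stable quotients, of slopes $\mu_{1} \geq \mu_{2} \geq \cdots$, and shrink $X$ so that these quotients are locally free.  By Theorem \ref{theo:stable} the $j$th quotient pulls back to a sum of copies of $\OO(k\mu_{j})$.  The resulting filtration of $f^{*}\cE$ splits, since $\operatorname{Ext}^{1}(\OO(b),\OO(a)) = 0$ for $a \geq b$.
\end{proof}

\section{Restricted tangent bundles} \label{sect:tangent}

It remains to pass to the Stein factorization.  Let $X$ be projective, let $M$ be any component of $\Rat(X)$ with corresponding family $H$, and let $\psi: Y \to X$ be as in the introduction.  The following lemma plays the role of \cite[Lemma 6.4]{LR}.

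\begin{lemma} \label{lemm:cover}
The lifts to $Y$ of general members of $H$ form a dense open subset of a family $\widetilde{H}$ with connected fibers.  For every $k$, composition with $\psi$ gives a dominant map $\widetilde{H}_{k} \dashrightarrow H_{k}$, and $g^{*}T_{Y} \cong (\psi \circ g)^{*}T_{X}$ for general $g \in \widetilde{H}_{k}$.
\end{lemma}

\begin{proof}
The rational map $H \times \PP^{1} \to M' \dashrightarrow Y$ is defined away from codimension $2$, hence on $H^{\circ} \times \PP^{1}$ for a dense open $H^{\circ} \subset H$.  This gives a morphism $s: H^{\circ} \to \operatorname{Mor}(\PP^{1},Y)$ with $\psi \circ s(f) = f$.  Put $g = s(f)$.  Differentiating $s$ shows that $g^{*}T_{Y} \to f^{*}T_{X}$ is surjective on global sections.  The target is globally generated and the ranks agree, so this map is an isomorphism.  Thus $g$ is free and lies in the open set $Y^{\circ}$ where $\psi$ is \'etale.

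The map $\operatorname{Mor}(\PP^{1},Y^{\circ}) \to \operatorname{Mor}(\PP^{1},X)$ is \'etale and preserves restricted tangent bundles.  Its section $s$ is therefore an open immersion into a family $\widetilde{H}$.  This family has connected fibers, because $\CC(Y)$ is algebraically closed in $\CC(M')$ and $\CC(M')$ is algebraically closed in $\CC(H) = \CC(\widetilde{H})$.  Finally, the members of $\widetilde{H}_{k}$ contained in $Y^{\circ}$ form an open set which contains $z \mapsto g(z^{k})$, and this open set is \'etale over $H_{k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Write $\SP(H)$ and $\ESP(H)$ for the panels of a general member of $H$, and let $d$ be its anticanonical degree.  Lemma \ref{lemm:cover} and Proposition \ref{prop:gm}, applied to $T_{Y}$ and $\widetilde{H}_{k}$, give
\begin{equation} \label{eq:estimate}
|\SP(H_{k}) - \ESP(H)|_{\sup} \leq \frac{n(n-1)}{2kd}
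\end{equation}
for every family $H$ and every $k \geq 1$.  The case $k=1$ proves (1).

For (2), Lemmas \ref{lemm:gluing}.(2) and \ref{lemm:cover} show that $M^{(k)}$ corresponds to $H_{k}$.  Theorem \ref{theo:restriction}, applied to $T_{Y}$ and $\widetilde{H}$, together with Lemma \ref{lemm:cover} gives $\SP(H_{k}) = \ESP(H)$.  Applying \eqref{eq:estimate} to both $H$ and $H_{k}$, we also have
\begin{equation*}
\ESP(H) = \lim_{m \to \infty} \SP(H_{km}) = \ESP(H_{k}).
\end{equation*}
Hence $\SP(H_{k}) = \ESP(H_{k})$.
\end{proof}

\end{document}
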